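\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{The Optimal Overhead of\\ Coded Downlink Massive Random Access}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A base-station delivers one source symbol to each of $k$ active users, chosen
at random from $n$, through a single prefix-free message. No user knows who
else is active. The excess of the expected message length over the source
entropy is known to be bounded independently of $n$. This paper determines
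that overhead. For every exchangeable source on $m$ symbols and all $n\ge k$,
we give an explicit formula for the optimal length that is accurate to $O(m)$
bits. For every fixed non-uniform i.i.d.\ source on a countable alphabet with
finite varentropy, the optimal overhead is $\frac12\log(1+k(1-k/n))+O(1)$
bits, whereas the earlier bound was $\log k+O(1)$. For binary i.i.d.\ sources
we find the overhead to within $o(1)$ bits whenever $k$ and $n-k$ tend to
infinity. For unbiased bits it converges to $4/e\approx1.4715$ bits. The exact
converses rest on a covering theorem, which shows that a binary codebook cannot
asymptotically miss less often than a random codebook with the same expected
number of matches. The analogous statement for four symbols is false.
\end{abstract}

\begin{IEEEkeywords}
Massive random access, exchangeable distribution, converse, covering arrays
\end{IEEEkeywords}

\section{Introduction}

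This paper studies the cost of addressing a few users in a large network. A
base-station (BS) holds sources $\bX=(X_1,\cdots,X_k)$ for $k$ active users
out of $n$, and it broadcasts one binary string. Each active user must extract
its own symbol using only that string and its own identity. Let $R^*$ be the
smallest expected length of such a string. How large is the \emph{overhead}
$R^*-H(\bX)$?

\subsection{Motivation and Problem Setting}

The problem was posed by Song, Attiah and Yu \cite{say} for exchangeable
sources, i.e., sources whose distribution $p(\bx)$ is unchanged by permuting
the coordinates. Their main theorem gives
\begin{equation}\label{eq:say}
R^*<H(\bX)+D(p\|q)+\log\big(H(\bX)+D(p\|q)+1\big)+2
\end{equation}
for every i.i.d.\ mixture $q$, together with a variant for nearly uniform $q$.
The resulting overhead is at most $\log k+O(1)$ for i.i.d.\ sources, at most
$5$ bits for uniform i.i.d.\ sources, and at most $(m+1)\log k+O(1)$ for
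exchangeable sources on a fixed alphabet of size $m$.

Converses are given in \cite{say} for two examples, scheduling and
categorization. They do not settle whether the overhead of an i.i.d.\ source
has to grow with $k$, or what the overhead is in the simplest case of unbiased
bits. This paper answers both questions. It also replaces \eqref{eq:say} by
bounds that hold in both directions.

\subsection{Proposed Coding Scheme and Converse}

As in \cite{say}, the BS selects a length-$n$ codeword that agrees with the
sources at the active positions. Our codes tie the composition of a codeword
to the length of the string that names it, so that each codeword serves source
sequences of about the same likelihood.

The logarithmic overhead has a simple explanation. For a non-uniform i.i.d.\
source, the log-likelihood of $k$ random entries of a typical codeword is spread
over about $\sqrt{k(1-k/n)}$ unit intervals. The name of the codeword has just
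one length, which suits only a bounded number of these intervals.

To find the constant term, we must also show that codewords cannot be arranged
to avoid overlapping. Here we use a feature of the binary alphabet. Codewords
that jointly satisfy many users requesting a $0$ must have many zeros in
common. Consequently, they tend to fail together at a user requesting a $1$.

\subsection{Related Work}

Liao and Zhang \cite{lz1,lz2} treat uniform i.i.d.\ sources through covering
arrays and reduce the overhead bound to $1+\log e\approx2.44$ bits. They also
show in \cite{lz2} that Reed--Solomon codes remove the addressing overhead when
the alphabet is a field with at least $n$ elements. Potapov \cite{potapov}
studies the fraction of patterns that $2^k$ binary words can cover and notes
that a random choice covers about $1-1/e$ of them. The optimality of random
partial coverings has been investigated for spherical caps by Hoehner and Kur
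\cite{hk}. Theorem~\ref{thm:cover} below is a result of this kind for binary
codebooks of any fixed bias.

The coding problem is an instance of minimum entropy set cover, for which the
greedy algorithm is optimal to within a constant \cite{hkarp,cfj}. Our
Theorem~\ref{thm:dual} adapts that argument and serves as a tool for the
explicit results. Constant-gap variational formulas for channel simulation and
lossy compression appear in \cite{fhal}. A redundancy of half the logarithm of
the blocklength is known in the simulation of non-singular channels
\cite{sw,fsw}, where it also comes from the spread of a log-likelihood. There
the channel is prescribed, while a converse here must allow every codebook.

Our constructions borrow two-part coding with a quantized parameter
\cite{rissanen}, Golomb coding \cite{golomb}, and the shifted rounding of
generalized Shannon codes \cite{ds}. The last step in the proof of
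Theorem~\ref{thm:cover} is a replacement argument in the style of Lindeberg.

\subsection{Main Contributions}

\subsubsection{Exchangeable Sources}
For all $n\ge k$, we characterize $R^*$ to within $6$ bits by a variational
formula on any countable alphabet, and to within $O(m)$ bits by an explicit
formula on an alphabet of size $m$. For fixed $m$, the worst-case overhead is
$\frac{m-1}{2}\log(1+k(1-k/n))+O(1)$.

\subsubsection{I.I.D.\ Sources}
For every fixed non-uniform distribution with finite varentropy,
\begin{equation}\label{eq:iid}
R^*=kH(X_1)+\tfrac12\log\big(1+k(1-k/n)\big)+O(1).
\end{equation}

\subsubsection{Exact Overhead of Binary Sources}
For every Bernoulli source we determine $R^*$ to within $o(1)$ as
$\min\{k,n-k\}\to\infty$. For unbiased bits,
\begin{equation}
R^*=k+\frac4e+o(1).
\end{equation}
We do not determine the constant term for alphabets of three or more symbols.

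\subsection{Paper Organization and Notation}

Section~\ref{sec:general} treats general sources, Section~\ref{sec:binary}
treats binary sources, and Section~\ref{sec:conclusion} concludes. The longer
proofs are in the appendices.

We write $\log$ for the base-2 logarithm, $\ln$ for the natural logarithm,
$y_+=\max\{y,0\}$, and $|\bc|$ for the weight of a binary word. The relation
$f\asymp g$ means $f=O(g)$ and $g=O(f)$. Throughout,
\[
\alpha=k/n,\qquad \beta=1-\alpha,\qquad s(j)=\sqrt{1+\beta j},\qquad
N=\min\{k,n-k\},
\]
so that $N/2\le\beta k\le N$. In Section~\ref{sec:general} and its proofs,
implied constants are absolute unless written $O_p(\cdot)$. In
Section~\ref{sec:binary} and its proofs, they may depend on the bias $\theta$.

\section{Optimal Coding for Downlink Massive Random Access}
\label{sec:general}

\subsection{Problem Formulation}

Let $\cX$ be finite or countable, and let $\bX\sim p$ be exchangeable on
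$\cX^k$ with finite entropy. The activity pattern $\bA$ is independent of
$\bX$ and uniform over ordered $k$-tuples of distinct users. A word
$\bc\in\cX^n$ \emph{matches} $(\bx,\ba)$ if
$\bc_{\ba}:=(c_{a_1},\cdots,c_{a_k})=\bx$. Put
\[
h_{\bc}(\bx)=\Pr(\bc_{\bA}=\bx).
\]

Each string of a prefix-free code has a length $\ell_t$, and the outputs of the
$n$ decoders on that string form a codeword $\bc_t\in\cX^n$. Hence every code
is described by a list of pairs $(\bc_t,\ell_t)$ with
$\sum_t2^{-\ell_t}\le1$, and every such list can be realized. The best encoder
uses
\[
L=\min\{\ell_t:\ \bc_t\text{ matches }(\bX,\bA)\}
\]
bits, and $R^*$ is the infimum of $\E[L]$ over all lists. No further structure
is assumed in our converses. We ignore source sequences of probability zero;
serving them too costs at most one flag bit. To prove achievability it suffices
to bound $\E[L]$ for a random list, since some realization is at least as good
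as the average.

\subsection{Optimal Common Message Length}

\begin{defn}
A function $\phi:\cX^k\to\{0,1,2,\cdots\}$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
\sum_{\bx:\,\phi(\bx)=\ell}p(\bx)h_{\bc}(\bx)\le2^{-\ell}
\qquad\text{for all }\bc\in\cX^n\text{ and }\ell\ge0.
\end{equation}
\end{defn}

The condition is automatic for $\ell=0$. One may read $\phi(\bx)$ as a number
of bits charged to $\bx$.

\begin{thm}\label{thm:dual}
Let $\Phi$ be the supremum of $\E[\phi(\bX)]$ over admissible $\phi$. Then
$\Phi-2\le R^*\le\Phi+4$.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:dual}.
\end{IEEEproof}

On a finite alphabet the optimization can be carried out for every exchangeable
source. Let $k_\sigma$ be the number of occurrences of the symbol $\sigma$ in
$\bx$, and let $\mathcal T_{\bx}$ be the type class of $\bx$. Define
\begin{equation}
\lambda(\bx)=\log|\mathcal T_{\bx}|+\sum_{\sigma\in\cX}\log s(k_\sigma)-\log s(k).
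\end{equation}

\begin{defn}[Cells]
Partition the nonnegative integers into the intervals $[g_i,g_{i+1})$, where
$g_0=0$ and $g_{i+1}=g_i+\lfloor s(g_i)\rfloor$. Two sequences are in the same
\emph{cell} if, for every symbol, their counts lie in the same interval. The
cell containing $\bx$ is denoted by $Q(\bx)$.
\end{defn}

\begin{thm}\label{thm:finite}
For all $n\ge k\ge1$ and every exchangeable source on an alphabet of size $m$,
\begin{equation}\label{eq:finite}
R^*=\E[\lambda(\bX)]+H\big(Q(\bX),\lfloor\lambda(\bX)\rfloor\big)+O(m).
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:finite}.
\end{IEEEproof}

The formula describes a three-part message. The cell selects a codeword
composition, $\lfloor\lambda(\bX)\rfloor$ announces the approximate length of
the index, and the index of a matching codeword follows. The converse says
that merging the three parts saves at most $O(m)$ bits.

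\subsection{Applications}

\subsubsection{Worst-Case Overhead}
Theorem~\ref{thm:finite} identifies the hardest sources on a given alphabet.

\begin{cor}
The largest overhead among exchangeable sources on $m$ symbols is
\[
\frac m2\log\Big(1+\frac{\beta k}{m}\Big)-\frac12\log(1+\beta k)+O(m).
\]
\end{cor}
\begin{IEEEproof}
By exchangeability, $H(\bX)$ is $\E[\log|\mathcal T_{\bX}|]$ plus the entropy
of the type. The pair in \eqref{eq:finite} is a function of the type. So the
overhead is at most $\E[\lambda(\bX)-\log|\mathcal T_{\bX}|]+O(m)$, with
equality if the type is deterministic. Concavity of the logarithm gives the
upper bound. A type with $|k_\sigma-k/m|<1$ for all $\sigma$ attains it to
within $O(m)$.
\end{IEEEproof}

Thus the categorization problem of \cite{say}, with balanced categories, is a
worst case up to $O(m)$ bits.

\subsubsection{I.I.D.\ Sources}
Here the alphabet may be infinite.

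\begin{thm}\label{thm:iid}
Let the sources be i.i.d.\ with marginal $p$, finite entropy $H(p)$ and
varentropy $V=\operatorname{Var}(\log p(X_1))$. For all $n\ge k$,
\begin{equation}\label{eq:iidup}
R^*\le kH(p)+\tfrac12\log(1+\beta kV)+O(1).
\end{equation}
If $p$ is not uniform on its support, then also
\begin{equation}\label{eq:iidlow}
R^*\ge kH(p)+\tfrac12\log(1+\beta k)-O_p(1).
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:iid}.
\end{IEEEproof}

This gives \eqref{eq:iid}. For these sources and $n\ge2k$, exactly half of the
logarithmic term in \eqref{eq:say} is necessary.

\section{Exact Overhead of Binary Sources}
\label{sec:binary}

\subsection{A Covering Theorem}

If many independent codewords produce $\mu$ matches on average, each with small
probability, then they all fail with probability close to $e^{-\mu}$. For an
arbitrary codebook, the union bound guarantees a failure probability of only
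$1-\mu$. The next theorem closes this gap for the binary alphabet.

\begin{thm}\label{thm:cover}
Fix $\theta\in(0,1)$. Consider a sequence of instances, each consisting of
integers $n>k$, a word $\bx\in\{0,1\}^k$ with $k_0$ zeros and $k_1$ ones, and a
finite list $\mathcal C$ of words in $\{0,1\}^n$. Suppose that $k_0$, $k_1$ and
$n-k$ tend to infinity, and that
\[
\frac{|\bc|-k_1}{n-k}\to\theta\quad\text{uniformly over }\bc\in\mathcal C.
\]
Then
\begin{equation}
\Pr\big(\text{no }\bc\in\mathcal C\text{ matches }(\bx,\bA)\big)\ge
\exp\Big(-\sum_{\bc\in\mathcal C}h_{\bc}(\bx)\Big)-o(1).
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:cover}.
\end{IEEEproof}

\subsection{The Constant Term}

Let the sources be i.i.d.\ $\mathrm{Ber}(\theta)$. By symmetry we may take
$0<\theta\le\frac12$. For $\theta<\frac12$, put
\[
\rho=\frac{1-\theta}{\theta},\qquad
\Lambda(u)=\sum_{j\in\mathbb Z}\rho^je^{-u\rho^j},\qquad
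d=\tfrac12\log\big(2\pi\theta(1-\theta)\beta k\big).
\]
The function $\Lambda$ decreases continuously from $\infty$ to $0$ on
$(0,\infty)$. Since $\Lambda(\rho u)=\Lambda(u)/\rho$, we have
$u\Lambda(u)\asymp1$. Let $U$ be exponential with mean one and independent of
$\bX$, and define
\[
Y=\log\frac1{p(\bX)}+d-\log\Lambda(U).
\]
This is the ideal message length before rounding to an integer. The function
$b\mapsto\E[2^{Y-\lceil Y+b\rceil}]$ is continuous and strictly decreasing. It
exceeds $1$ at $b=-1$ and is below $1$ at $b=0$. Let $b\in(-1,0)$ be the point
at which
\begin{equation}\label{eq:b}
\E\big[2^{Y-\lceil Y+b\rceil}\big]=1.
\end{equation}

\begin{thm}\label{thm:exact}
Fix $\theta$, and let $\min\{k,n-k\}\to\infty$.
\begin{enumerate}
\item[(a)] If $\theta=\frac12$, then $R^*=k+4/e+o(1)$.
\item[(b)] If $\theta<\frac12$, then $R^*=\E[\lceil Y+b\rceil]+o(1)$. When
$\log\rho$ is irrational, this reduces to
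\begin{equation}\label{eq:exact}
R^*=kH(X_1)+\tfrac12\log\Big(2\pi\theta(1-\theta)\frac{k(n-k)}{n}\Big)
-\int_0^\infty e^{-u}\log\Lambda(u)\,du+\log\log e-\tfrac12+o(1).
\end{equation}
\end{enumerate}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:exact}.
\end{IEEEproof}

\begin{remark}
No relation between the growth rates of $k$ and $n-k$ is required. The
condition on $n-k$ cannot simply be dropped. For $n=k+1$, the $2^k$ words of
even weight give $R^*=k$ for unbiased bits.
\end{remark}

\begin{remark}\label{rem:four}
Theorem~\ref{thm:cover} does not extend to all alphabets. If it held for four
symbols, the proof of (a), with $2k$ in place of $k$, would give an overhead of
at least $4/e-o(1)$ for uniform sources on $\mathbb F_4$. Random linear
systems, as used in retrieval data structures \cite{dp}, do better. Draw
independent uniform $n\times k$ matrices over $\mathbb F_4$. Send in unary the
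index of the first matrix whose active rows are linearly independent, and then
send the solution of the linear system in $2k$ bits. Each matrix succeeds with
probability $\prod_{i=1}^k(1-4^{-i})\ge\frac34(1-\frac1{12})=\frac{11}{16}$.
The overhead is therefore at most $16/11<4/e$.
\end{remark}

\section{Conclusions}
\label{sec:conclusion}

This paper determines the optimal common message length for exchangeable
sources to within an additive term that does not depend on $n$ or $k$. For
non-uniform i.i.d.\ sources with finite varentropy, the overhead grows as half
the logarithm of $\min\{k,n-k\}$. For binary i.i.d.\ sources, independently
drawn codewords are optimal to within $o(1)$ bits, and unbiased bits cost an
extra $4/e$ bits. On larger alphabets algebraic codes can beat independent
codewords, and the constant term remains open.

\appendices

\section{Proof of Theorem \ref{thm:dual}}
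\label{app:dual}

Fix a code and an admissible $\phi$. For each integer $i\ge1$,
\[
\Pr(\phi(\bX)-L=i)\le\sum_t\Pr\big(\phi(\bX)=\ell_t+i,\ \bc_t\text{ matches}\big)
\le\sum_t2^{-\ell_t-i}\le2^{-i}.
\]
Hence $\E[\phi(\bX)]\le\E[L]+\sum_ii2^{-i}=\E[L]+2$.

For the upper bound, choose codewords greedily. Let $\pi_t$ be the probability
of the pairs matched by $\bc_t$ and by no earlier codeword. Choose $\bc_t$ so
that $\pi_t$ is at least $3/4$ of its supremum, and stop if no probability is
left. Since $\sum_t\pi_t\le1$, every pair of positive probability is eventually
matched. Set $\psi(\bx,\ba)=\log(1/\pi_t)$ if the pair is first matched at step
$t$. The lengths $\lceil\log(1/\pi_t)\rceil$ give $R^*\le\E[\psi]+1$.

Fix $\bc$ and a real number $y$. Every pair with $\psi>y$ is still unmatched at
the start of the first step with $\pi_t<2^{-y}$. The greedy rule therefore
gives $\Pr(\psi>y,\ \bc\text{ matches})\le\frac432^{-y}$. Integrating and using
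$\frac43\log e<2$,
\[
\E\big[(\psi-y)_+;\ \bc\text{ matches}\big]\le2^{1-y}.
\]
Average this over all permutations of the coordinates of $\bc$. A randomly
permuted $\bc$ matches $(\bx,\ba)$ with probability $h_{\bc}(\bx)$, whatever
$\ba$ is. With $\bar\psi(\bx)=\E[\psi\,|\,\bX=\bx]$, Jensen's inequality gives
\[
\sum_{\bx}p(\bx)h_{\bc}(\bx)\big(\bar\psi(\bx)-y\big)_+\le2^{1-y}.
\]
Taking $y=\ell+1$ shows that $\phi=(\lfloor\bar\psi\rfloor-2)_+$ is admissible.
Thus $R^*\le\E[\bar\psi]+1\le\Phi+4$.

\section{Proof of Theorem \ref{thm:finite}}
\label{app:finite}

Let $B(u,j)=\binom uj\alpha^j\beta^{u-j}$ be the binomial probability mass
function. If $\bc$ has symbol counts $n_\sigma$, then
\begin{equation}\label{eq:hyper}
|\mathcal T_{\bx}|\,h_{\bc}(\bx)
=\frac{\prod_\sigma\binom{n_\sigma}{k_\sigma}}{\binom nk}
=\frac{\prod_\sigma B(n_\sigma,k_\sigma)}{B(n,k)}.
\end{equation}
The estimates on $B$ below are trivial for $\alpha=1$, so let $\alpha<1$. We
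use the standard facts that $B(u,\cdot)$ is unimodal with a mode at
$\lfloor(u+1)\alpha\rfloor$, and that its maximum is
$\asymp(1+\alpha\beta u)^{-1/2}$. For $u\ge j$,
\begin{equation}\label{eq:ratio}
\frac{B(u+1,j)}{B(u,j)}=\frac{\beta(u+1)}{u+1-j}.
\end{equation}
So $B(\cdot,j)$ is largest at $u_j=\lfloor j/\alpha\rfloor$. Since $j$ is a
mode of $B(u_j,\cdot)$,
\begin{equation}\label{eq:peak}
\max_uB(u,j)=B(u_j,j)\asymp1/s(j).
\end{equation}
In particular $B(n,k)\asymp1/s(k)$, and \eqref{eq:hyper} becomes
\begin{equation}\label{eq:prod}
2^{\lambda(\bx)}h_{\bc}(\bx)\asymp\prod_\sigma s(k_\sigma)B(n_\sigma,k_\sigma).
\end{equation}

\begin{lem}\label{lem:cells}
(i) For every $\bc$, we have
$\sum_Q\max_{\bx\in Q}2^{\lambda(\bx)}h_{\bc}(\bx)\le2^{O(m)}$.
(ii) For every cell $Q$, there is a word $\bc$ with
$2^{\lambda(\bx)}h_{\bc}(\bx)\ge2^{-O(m)}$ for all $\bx\in Q$.
\end{lem}

\begin{IEEEproof}
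(i) By \eqref{eq:prod}, it suffices to show for every $u$ that
\[
\sum_i\ \max_{g_i\le j<g_{i+1}}s(j)B(u,j)=O(1).
\]
Each term is $O(1)$ by \eqref{eq:peak}. This handles the interval containing
the mode and its two neighbors. For any other interval, consider the adjacent
interval on the side of the mode. There $B(u,\cdot)$ is at least as large, and
its length is $\asymp s(j)$ because $s(g_{i+1})^2\le2s(g_i)^2$. So the term is
at most a constant times the binomial probability of that adjacent interval.
These probabilities sum to at most one.

(ii) Let $(j_\sigma)$ be the counts of one sequence in $Q$. The numbers
$j_\sigma/\alpha$ sum to $n$, so their fractional parts $f_\sigma$ sum to an
integer $v$. Obtain $(n_\sigma)$ by rounding up the $v$ numbers with the
largest fractional parts and rounding down the others. By \eqref{eq:ratio} and
$\beta(u_j+1)\ge j/\alpha-j$, rounding up a number with fractional part $f$
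multiplies $B(u_j,j)$ by at least $(u_j-j+f)/(u_j-j+1)\ge f$. The $i$th largest
fractional part is at least $(v-i+1)/m$. So the product of these factors is at
least $v!/m^v\ge e^{-m}$. With \eqref{eq:peak} and \eqref{eq:prod}, this proves
the claim for the counts $(j_\sigma)$.

It remains to move a count $j$ inside its interval $[g,g+w)$, where $w\ge2$.
Here $\beta g\ge w^2-1$. For $u\in\{u_j,u_j+1\}$ we have
$j<\alpha(u+1)\le j+2$. Hence, for $i$ and $i+1$ in the interval,
\[
\left|\frac{B(u,i+1)}{B(u,i)}-1\right|
=\frac{|\alpha(u+1)-(i+1)|}{\beta(i+1)}\le\frac w{w^2-1}\le\frac4{3w}.
\]
So $B(u,\cdot)$, like $s(\cdot)$, varies by a bounded factor on the interval.
\end{IEEEproof}

Write $Z=(Q(\bX),\lfloor\lambda(\bX)\rfloor)$, and let $P(z)$ be its
distribution.

\subsection{Achievability}
For each cell, draw an infinite sequence of independent uniform permutations of
the word in Lemma~\ref{lem:cells}(ii). Given $Z=(Q,l)$, the index $T$ of the
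first match has mean at most $2^\gamma$ for an integer $\gamma=l+O(m)$. Send
$Z$ with a Shannon code. Then divide $T-1$ by $2^\gamma$, and send the
remainder in $\gamma$ bits and the quotient in unary. The expected length is at
most $H(Z)+\E[\gamma]+3$, which gives the upper bound in \eqref{eq:finite}.

\subsection{Converse}
For $z=(Q,l)$ with $P(z)>0$, put $v(z)=l+\lceil\log(1/P(z))\rceil$, so that
\begin{equation}\label{eq:Pz}
2^{l-v(z)}\le P(z)<2^{l-v(z)+1}.
\end{equation}
Group together the values of $z$ with the same $Q$ and the same $v(z)$. Let
$(Q,l^*)$ be the member of the group of $z$ with the largest second coordinate,
and put $\delta(z)=l^*-l$. By \eqref{eq:Pz},
$P(z)\le2^{1-\delta(z)}P(Q,l^*)$. Summing within each group and then over the
groups gives $\E[\delta(Z)]\le\sum_\delta\delta2^{1-\delta}=4$.

Let $\phi(\bX)=(v(Z)-\delta(Z)-Cm)_+$, where $C$ is a large absolute integer
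constant. Fix $\ell\ge1$. A value $z$ on which $\phi=\ell$ is determined by
$(Q,\delta)$, since $v=\ell+\delta+Cm$. By \eqref{eq:Pz}, its contribution to
\eqref{eq:adm} is at most
\[
2^{1-\ell-\delta-Cm}\max_{\bx\in Q}2^{\lambda(\bx)}h_{\bc}(\bx).
\]
Summing over $Q$ and $\delta$ with Lemma~\ref{lem:cells}(i) shows that $\phi$
is admissible. Theorem~\ref{thm:dual} now gives
$R^*\ge\E[v(Z)]-O(m)\ge\E[\lambda(\bX)]+H(Z)-O(m)$.

\section{Proof of Theorem \ref{thm:iid}}
\label{app:iid}

Let $W=\log(1/p(\bX))$, so that $\E[W]=kH(p)$.

\subsection{Proof of \eqref{eq:iidup}}
Draw $\bC\in\cX^n$ with i.i.d.\ entries from $p$, independently of $\bA$, and
realize the source distribution as $\bX=\bC_{\bA}$. Put
$\bar W=\alpha\sum_{i=1}^n\log(1/p(C_i))$. Then $W-\bar W$ has mean zero and
variance $(\beta^2k+\alpha^2(n-k))V=\beta kV$. Assume $V<\infty$, and let
$S=2\sqrt{1+\beta kV}$.

Let $\phi=\phi(\bX)$ be admissible. Given $\bC=\bc$, the distribution of $\bX$
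is $h_{\bc}$. So \eqref{eq:adm} says that
$\E[2^{\phi-W};\ \phi=\ell\mid\bC]\le1$ for each $\ell$. Since $\bar W$ is a
function of $\bC$,
\[
\E\big[2^{\phi-W-|\phi-\bar W|/S}\big]\le\sup_y\sum_\ell2^{-|\ell-y|/S}=O(S).
\]
Put $D=(\phi-W)_+$. Applying the triangle inequality where $D>0$, and bounding
the integrand below by one where $D=0$ from above, we obtain
\[
\E\big[2^{(1-1/S)D-|W-\bar W|/S}\big]\le O(S)+1.
\]
Jensen's inequality and $\E|W-\bar W|\le S$ give
$(1-1/S)\E[D]\le\log S+O(1)$. As $S\ge2$, it follows that
$\E[\phi]\le kH(p)+\log S+O(1)$. Now apply Theorem~\ref{thm:dual}.

\subsection{Proof of \eqref{eq:iidlow}}
Choose symbols $\sigma,\tau$ with $p(\sigma)>p(\tau)>0$. Call $\bx$ typical if
$k_\sigma\ge kp(\sigma)/2$ and $k_\tau\ge kp(\tau)/2$. Fix $\bc$ and an
interval $I$ of unit length. Once all the other counts are fixed, $O_p(1)$
pairs $(k_\sigma,k_\tau)$ give $\log(1/p(\bx))\in I$. In \eqref{eq:hyper},
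bound the factors for $\sigma$ and $\tau$ by \eqref{eq:peak}, and sum the
remaining factors over the other counts. This yields
\[
\sum_{\bx\text{ typical}:\ \log(1/p(\bx))\in I}h_{\bc}(\bx)=O_p(1/s(k)).
\]
Let $\phi=\lfloor W+\log s(k)-C\rfloor_+$ on typical sequences and $\phi=0$
elsewhere. If $\phi(\bx)=\ell\ge1$, then $p(\bx)\le s(k)2^{-\ell-C}$. So $\phi$
is admissible for a large enough $C=C(p)$.

If $\bX$ is atypical, then one of the two counts is also below its threshold
among $X_2,\cdots,X_k$. That event is independent of $X_1$ and exponentially
unlikely in $k$. Hence
$\E[W;\text{atypical}]=k\,\E[\log(1/p(X_1));\text{atypical}]=O_p(1)$. Thus
$\E[\phi]\ge kH(p)+\log s(k)-O_p(1)$, and Theorem~\ref{thm:dual} applies.

\section{Proof of Theorem \ref{thm:cover}}
\label{app:cover}

By passing to subsequences, we may assume that $\sum_{\bc}h_{\bc}(\bx)$ tends
to a limit $\mu$. The claim is trivial if $\mu=\infty$, so let $\mu<\infty$.
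Repeated words in the list count as distinct elements. Fix positive integers
$r,j$, a real $M>0$, and $\eta\in(0,1)$. All $o(1)$ terms are taken with these
parameters fixed.

Reveal the entries of $\bA$ in three stages. The first stage reveals all active
users except $r$ who request a $0$ and $j$ who request a $1$. The second stage
reveals those $r$ users, and the third reveals the last $j$. Let
$\mathcal S_1\supseteq\mathcal S_2$ be the sets of codewords that agree with
all requests revealed in the first stage and in the first two stages.

A codeword that is still consistent has a fraction $\theta+o(1)$ of ones among
the unrevealed users. It therefore passes the second and third stages with
conditional probabilities $(1-\theta)^r+o(1)$ and $\theta^j+o(1)$. Hence
\begin{equation}\label{eq:means}
\E|\mathcal S_1|\to\mu\theta^{-j}(1-\theta)^{-r},\qquad
\E|\mathcal S_2|\to\mu\theta^{-j}.
\end{equation}

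For a nonempty $J\subseteq\mathcal C$, define the deterministic number
\[
\pi(J)=\frac{\#\{i:\ c_i=0\text{ for all }\bc\in J\}-k_0}{n-k}.
\]
Suppose that all words of $J$ are consistent at some point of the second or
third stage. The revealed common zeros of $J$ are then exactly the revealed
users who request a $0$. So the next user is a common zero of $J$ with
probability $\pi(J)+o(1)$, uniformly in $J$. Call $J$ \emph{deficient} if
$\pi(J)<(1-\eta)(1-\theta)^{|J|}$.

\subsection{Users Requesting a Zero Remove the Deficient Sets}
Condition on the first stage, and suppose that
$|\mathcal S_1|\le M(1-\theta)^{-r}$. The number of subsets of $\mathcal S_1$
is then bounded. The expected number of deficient subsets that pass the second
stage is at most
\[
\sum_{i\ge1}\frac{M^i(1-\theta)^{-ri}}{i!}\,(1-\eta)^r(1-\theta)^{ri}+o(1)
\le e^M(1-\eta)^r+o(1).
\]
By \eqref{eq:means} and Markov's inequality,
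\[
\limsup\Pr(\mathcal S_2\text{ has a deficient subset})
\le e^M(1-\eta)^r+\mu\theta^{-j}/M.
\]
The distribution of $\mathcal S_2$ does not depend on $r$. Letting
$r\to\infty$ and then $M\to\infty$ shows that the left-hand side is zero.

\subsection{Users Requesting a One Remove Codewords Together}
Condition on the first two stages. Suppose that $|\mathcal S_2|\le M$ and that
$\mathcal S_2$ has no deficient subset. We claim that if $i\le j$ active users
remain to be revealed and $J$ is the current set of consistent codewords, then
the conditional probability of ending with no match is at least
\begin{equation}\label{eq:induct}
(1-\eta)^i(1-\theta^i)^{|J|}-o(1).
\end{equation}
This holds for $i=0$, with $0^0=1$. For the step from $i$ to $i+1$, put
$y=1-\theta^i$, and let $D\subseteq J$ be the set of words with a zero at the
next user. These are the words that the user eliminates. Since
$y^{|J\setminus D|}=\prod_{\bc\in J}\big(y+(1-y)\mathbf 1(\bc\in D)\big)$,
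\begin{align*}
\E\big[y^{|J\setminus D|}\big]
&=\sum_{J'\subseteq J}y^{|J|-|J'|}(1-y)^{|J'|}\Pr(J'\subseteq D)\\
&\ge(1-\eta)\big(y+(1-y)(1-\theta)\big)^{|J|}-o(1)
=(1-\eta)(1-\theta^{i+1})^{|J|}-o(1).
\end{align*}
The inequality holds because no $J'$ is deficient. This proves
\eqref{eq:induct}.

Take $i=j$ and average over the first two stages. By Jensen's inequality,
Markov's inequality and \eqref{eq:means},
\[
\liminf\Pr(\text{no match})\ge
(1-\eta)^j(1-\theta^j)^{\mu\theta^{-j}}-\mu\theta^{-j}/M.
\]
Let $M\to\infty$, then $\eta\to0$, and finally $j\to\infty$. The right-hand
side tends to $e^{-\mu}$.

\section{Proof of Theorem \ref{thm:exact}}
\label{app:exact}

Let $K=|\bX|$ and $W=\log(1/p(\bX))$. For a given code, let $M_\ell$ be the
number of indices $t$ with $\ell_t\le\ell$. Kraft's inequality is equivalent to
\begin{equation}\label{eq:kraft}
\sum_{\ell\in\mathbb Z}2^{-\ell}M_\ell\le2.
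\end{equation}

\subsection{Reduction to Typical Codewords}
For both converses, take codes with $\E[L]\le R^*+o(1)$. By \eqref{eq:iidup},
$\E[L-W]\le O(\log N)$. Call $(\bc,i)$ \emph{good} if
\[
\Big|\frac ik-\theta\Big|\le N^{-1/4}\quad\text{and}\quad
\Big|\frac{|\bc|-i}{n-k}-\frac ik\Big|\le N^{-1/4}.
\]
Let $\mathcal B$ be the event that the transmitted codeword and $K$ do not form
a good pair, and let $\mathcal B'$ be the event that they violate the second
condition.

Hoeffding's inequality \cite{hoeffding} says that the mean of $N$ samples from
a $\{0,1\}$-valued population, drawn with or without replacement, is more than
$y$ away from the population mean with probability at most $2e^{-2Ny^2}$. Apply
it to the smaller of the active and inactive groups. For every $\bc$, the pair
$(\bc,|\bc_{\bA}|)$ then violates the second condition with probability at most
$2e^{-\sqrt N/2}$. Summing over codewords with weights $2^{-\ell_t}$, and using
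$2^Wp(\bX)=1$, we get
\[
\E[2^{W-L};\mathcal B']\le2e^{-\sqrt N/2},\qquad\E[2^{W-L}]\le1.
\]
The second bound gives $\E[(W-L)_+^2]=O(1)$, and hence
$\E[(L-W)_+]=O(\log N)$. Split $\mathcal B'$ according to whether
$L-W>N^{1/4}$. Use Markov's inequality on one part and the first bound on the
other. The first condition of goodness fails with probability at most
$2e^{-2\sqrt N}$. Altogether,
\begin{equation}\label{eq:bad}
\Pr(\mathcal B)=O(N^{-1/4}\log N).
\end{equation}

Let $L'$ be the smallest $\ell_t$ such that $\bc_t$ matches and $(\bc_t,K)$ is
good, with $L'=\infty$ if there is none. Then $L'=L$ outside $\mathcal B$. For
$\bx$ of weight $i$, let $\mu_{\ell,i}$ be the sum of $h_{\bc_t}(\bx)$ over the
indices with $\ell_t\le\ell$ and $(\bc_t,i)$ good. Theorem~\ref{thm:cover} and
the union bound give
\begin{equation}\label{eq:void}
\Pr(L'>\ell\mid K=i)\ge\max\big\{e^{-\mu_{\ell,i}}-o(1),\ 1-\mu_{\ell,i}\big\}.
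\end{equation}
The $o(1)$ is uniform in $(\ell,i)$. Indeed, the bound is trivial when there is
no good pair, and otherwise Theorem~\ref{thm:cover} applies along every
sequence of choices of $(\ell,i)$.

\subsection{Unbiased Bits}
Put $u_j=1+(j-1)\ln2$ for $j\ge0$. Then $e^{-u_j}=\frac2e2^{-j}$ and
$\sum_{j\ge0}2^{-j}u_j=2$.

For achievability, draw independent uniform codewords. Assign lengths so that
$M_\ell=0$ for $\ell<k$ and $M_{k+j}=\lfloor2^ku_j\rfloor$ for $j\ge0$. Then
\eqref{eq:kraft} holds. For every $(\bx,\ba)$, the expected length is
\begin{equation}\label{eq:golomb}
k+\sum_{j\ge0}(1-2^{-k})^{M_{k+j}}\le k+\frac4e\exp(2^{-k}).
\end{equation}

For the converse, put $\nu_j=2^{-k}M_{k+j}$, so that
$\sum_{j\in\mathbb Z}2^{-j}\nu_j\le2$. Each codeword matches with probability
$2^{-k}$. Hence $\Pr(L\le k+j)\le\nu_j$ and $\E[\mu_{k+j,K}]\le\nu_j$. By
\eqref{eq:bad}, \eqref{eq:void} and Jensen's inequality,
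$\Pr(L>k+j)\ge e^{-\nu_j}-o(1)$. For a fixed integer $G$, it follows that
\[
\E[L]-k\ge\sum_{j=0}^Ge^{-\nu_j}-\sum_{j<0}\nu_j-o(1).
\]
Use $e^{-\nu_j}\ge e^{-u_j}(1+u_j-\nu_j)$ for $j\ge0$, and $1\le\frac2e2^{-j}$
for $j<0$. This gives
\[
\E[L]-k\ge\frac2e\Big(\sum_{j=0}^G2^{-j}(1+u_j)-2\Big)-o(1).
\]
The sum tends to $4$ as $G\to\infty$, which proves (a).

\subsection{Biased Bits: The Ideal Code}
For $\ell,i\in\mathbb Z$, put
\[
P_i=\Pr(K=i),\qquad W_i=k\log\frac1{1-\theta}+i\log\rho,\qquad
z_{\ell,i}=\ell-W_i-d.
\]
Thus $W=W_K$ and $P_i=\binom ki2^{-W_i}$. Let $L_0=\lceil Y+b\rceil$, and
define $u_{\ell,i}$ by $\Lambda(u_{\ell,i})=2^{b-z_{\ell,i}}$. Then
$L_0\le\ell$ exactly when $U\le u_{\ell,K}$, so
\begin{equation}\label{eq:ideal}
\Pr(L_0>\ell\mid K=i)=e^{-u_{\ell,i}}.
\end{equation}
Since $\Lambda(\rho u)=\Lambda(u)/\rho$, we can write
$u_{\ell,i}=\kappa_\ell2^{z_{\ell,i}}$, where $\kappa_\ell\asymp1$ does not
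depend on $i$. Also, $2^\ell\kappa_\ell$ increases with $\ell$.

By the definition of $\Lambda$, for every $v>0$ and every $i$,
\[
2^{z_{\ell,i}}\Lambda(v2^{z_{\ell,i}})
=\sum_{i'\in\mathbb Z}2^{z_{\ell,i'}}\exp(-v2^{z_{\ell,i'}}).
\]
Taking $v=\kappa_\ell$ gives the first identity below. For the second,
substitute $u=v2^{z_{\ell,i}}$ in each integral; the integrands then sum to one
on $0<v<\kappa_\ell$:
\begin{equation}\label{eq:ident}
\sum_i2^{z_{\ell,i}}e^{-u_{\ell,i}}=2^b,\qquad
\sum_i2^{-z_{\ell,i}}\int_0^{u_{\ell,i}}\frac{e^{-u}}{\Lambda(u)}\,du=\kappa_\ell.
\end{equation}
In both sums, the $i$th term is $O(2^{-|z_{\ell,i}|})$.

Let $i(\ell)$ be the integer with $0\le z_{\ell,i(\ell)}<\log\rho$, and put
$\bar P_\ell=P_{i(\ell)}$. Each integer equals $i(\ell)$ for $O(1)$ values of
$\ell$. By unimodality, $\sum_i|P_{i+1}-P_i|=O(k^{-1/2})$. Therefore
\begin{equation}\label{eq:smooth}
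\sum_{\ell,i}|P_i-\bar P_\ell|\,2^{-|z_{\ell,i}|}=o(1),\qquad
\sum_\ell|\bar P_\ell-\bar P_{\ell-1}|=o(1).
\end{equation}
Insert $2^{1-L_0}=\sum_{\ell\ge L_0}2^{-\ell}$ into \eqref{eq:b}, and use
\eqref{eq:ident} and \eqref{eq:smooth}. We obtain
\begin{equation}\label{eq:norm}
2=\sum_{\ell,i}P_i2^{-z_{\ell,i}}\int_0^{u_{\ell,i}}\frac{e^{-u}}{\Lambda(u)}\,du
=\sum_\ell\bar P_\ell\kappa_\ell+o(1).
\end{equation}

We also need one consequence of Stirling's formula. If $i/k$ and $(w-i)/(n-k)$
both tend to $\theta$, then
\begin{equation}\label{eq:stirling}
\frac{\binom ki\binom{n-k}{w-i}}{\binom nw}=(1+o(1))\,2^{-d-\Delta},\qquad
\Delta=kD\Big(\frac ik\Big\|\frac wn\Big)+(n-k)D\Big(\frac{w-i}{n-k}\Big\|\frac wn\Big),
\end{equation}
where $D(\cdot\|\cdot)$ is the binary KL divergence. Note that
$0\le\Delta=O((i-\alpha w)^2/N)$.

\subsection{Biased Bits: Converse}
For $|\bc|=w$ and $|\bx|=i$, the left-hand side of \eqref{eq:stirling} is
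$\binom kih_{\bc}(\bx)$. Applying this to good pairs gives, uniformly,
\begin{equation}\label{eq:load}
P_i\,\mu_{\ell,i}\le(1+o(1))\,2^{-\ell}M_\ell\,2^{z_{\ell,i}}.
\end{equation}

Fix $G>0$, and let $L^+=\lfloor W+d+G\rfloor+1$. By \eqref{eq:bad}, the bound
$\E[(W-L)_+^2]=O(1)$ and the Cauchy--Schwarz inequality,
\[
\E[(L^+-L)_+;\mathcal B]\le(d+G+1)\Pr(\mathcal B)+O\big(\sqrt{\Pr(\mathcal B)}\big)=o(1).
\]
So $\E[L]\ge\E[\min\{L',L^+\}]-o(1)$. By \eqref{eq:ideal},
$\E[L_0]\le\E[\min\{L_0,L^+\}]+O(2^{-G})$. Subtracting,
\[
\E[L]-\E[L_0]\ge\sum_{\ell,i:\ z_{\ell,i}\le G}P_i
\big(\Pr(L'>\ell\mid K=i)-e^{-u_{\ell,i}}\big)-O(2^{-G})-o(1).
\]
By \eqref{eq:void}, each term with $z_{\ell,i}<-G$ is at least
$-P_i\mu_{\ell,i}$. By \eqref{eq:load} and \eqref{eq:kraft}, these terms sum to
at least $-O(2^{-G})$. The weights $P_i$ of the remaining terms sum to at most
$2G+1$. For them, use \eqref{eq:void} and $e^{-\mu}-e^{-u}\ge e^{-u}(u-\mu)$.
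The terms $P_iu_{\ell,i}e^{-u_{\ell,i}}$ with $|z_{\ell,i}|>G$ sum to
$O(2^{-G})$, so we may extend the sums to all $(\ell,i)$:
\[
\E[L]-\E[L_0]\ge\sum_{\ell,i}P_iu_{\ell,i}e^{-u_{\ell,i}}
-\sum_{\ell,i}P_i\mu_{\ell,i}e^{-u_{\ell,i}}-O(2^{-G})-o(1).
\]
The first sum is $2^b\sum_\ell\bar P_\ell\kappa_\ell+o(1)=2^{b+1}+o(1)$ by
\eqref{eq:ident}--\eqref{eq:norm}. The second is at most $2^{b+1}+o(1)$ by
\eqref{eq:load}, \eqref{eq:ident} and \eqref{eq:kraft}. Since $G$ is arbitrary,
$R^*\ge\E[L_0]-o(1)$.

\subsection{Biased Bits: Achievability}
Fix $\epsilon\in(0,\frac14)$. For each $\ell$ with
$|i(\ell)-k\theta|\le2\sqrt k\log N$, draw
\[
\big\lceil(1-\epsilon)\bar P_\ell\,(2^\ell\kappa_\ell-2^{\ell-1}\kappa_{\ell-1})\big\rceil
\]
independent codewords, uniform among the words of weight
$\lfloor i(\ell)/\alpha\rfloor$, and assign them length $\ell$. All these
lengths are of order $k$, so the ceilings add $o(1)$ to the Kraft sum. By
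\eqref{eq:smooth} and \eqref{eq:norm}, the Kraft sum is at most
\[
(1-\epsilon)\sum_\ell\bar P_\ell(\kappa_\ell-\kappa_{\ell-1}/2)+o(1)=1-\epsilon+o(1).
\]

There is thus room for a backup code behind a prefix of
$\lceil\log(2/\epsilon)\rceil$ bits. If $k\le n-k$, use an independent copy of
the code in \eqref{eq:golomb}. Otherwise, put zeros at the inactive positions
and send the whole word with the Shannon code for $n$ i.i.d.\
$\mathrm{Ber}(\theta)$ bits. In both cases the backup has expected length at
most $W+O(N)$ for every $(\bx,\ba)$.

Call $i$ \emph{central} if $|i-k\theta|\le\sqrt k\log N$. Let $i$ be central
and $|z_{\ell,i}|\le\log N$. Then $|i-i(\ell)|=O(\log N)$, so $\ell$ is one of
the lengths in use. In this range
$\ln(P_{i'+1}/P_{i'})=O(k^{-1/2}\log N)$, which gives
$\bar P_\ell=(1+o(1))P_i$. By \eqref{eq:stirling} with
$\Delta=O(N^{-1}\log^2N)$, a codeword that is assigned length $\ell$ matches a
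given pair of weight $i$ with probability $(1+o(1))2^{-d}/\binom ki$. For large
$N$, the expected number of such matches is therefore at least
$(1-2\epsilon)(u_{\ell,i}-u_{\ell-1,i})$.

Sum these expectations over the lengths up to $\ell$ in this range. By
independence, the probability of having no match of length at most $\ell$ is at
most
\[
\exp\big(-(1-2\epsilon)u_{\ell,i}+O(1/N)\big).
\]
At the top of the range this is $e^{-\Omega(N)}$, so the backup contributes
$o(1)$. Comparing with \eqref{eq:ideal}, we get, uniformly over central $i$,
\begin{align*}
\E[L\mid K=i]-\E[L_0\mid K=i]
&\le\sum_{\ell:\ z_{\ell,i}<-\log N}u_{\ell,i}
+\sum_{\ell:\ |z_{\ell,i}|\le\log N}
\Big(e^{-(1-2\epsilon)u_{\ell,i}+O(1/N)}-e^{-u_{\ell,i}}\Big)+o(1)\\
&\le O(\epsilon)+o(1).
\end{align*}
The last step uses $e^{-(1-2\epsilon)u}-e^{-u}\le2\epsilon ue^{-u/2}$. For
non-central $i$, the same difference is at most $O(N)$, and such $i$ have total
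probability at most $2e^{-2\log^2N}=o(1/N)$. Since $\epsilon$ is arbitrary,
$R^*\le\E[L_0]+o(1)$.

\subsection{Proof of \eqref{eq:exact}}
Suppose that $\log\rho$ is irrational. For each integer $j\ne0$,
\[
\big|\E[e^{2\pi\mathrm ijY}]\big|\le
\big|1-\theta+\theta e^{2\pi\mathrm ij\log\rho}\big|^k\to0.
\]
Hence $\lceil Y+b\rceil-(Y+b)$ converges in distribution to a uniform variable
on $[0,1]$. Now \eqref{eq:b} gives $2^{-b}\cdot\frac12\log e\to1$, that is,
$b\to\log\log e-1$. Thus $\E[L_0]=\E[Y]+\log\log e-\frac12+o(1)$, which is
\eqref{eq:exact}.

\end{document}
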